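\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mcc}{\mathcal C}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mcj}{\mathcal J}
\newcommand{\mck}{\mathcal K}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mcp}{\mathcal P}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mcs}{\mathcal S}
\newcommand{\mcv}{\mathcal V}
\newcommand{\mcx}{\mathcal X}
\newcommand{\mcy}{\mathcal Y}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mbs}{\mathbb S}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[Light ray transform with conjugate points]{The normal operator of the light ray transform on globally hyperbolic manifolds with conjugate points}
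\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schwartz kernel of the normal operator of the light ray transform on an arbitrary globally hyperbolic Lorentzian manifold of dimension $n+1\geq 3$. Near a light-like covector over a conjugate pair, the kernel is a paired Lagrangian distribution if and only if the pair is of blow-down type. At a fold it is a sum of two such distributions, and at the remaining regular pairs it is not a finite sum of them. We give a normal form and an iterated regularity theorem valid for all conjugate points, including singular ones. For a generic metric and $n\geq 3$, we show that the transform determines all space-like singularities.
\end{abstract}
\maketitle

\section{Introduction}
Let $(\mcm,g)$ be a smooth globally hyperbolic Lorentzian manifold of dimension $n+1$, $n\geq 2$, and signature $(-,+,\dots,+)$. By \cite[Theorem 1.1]{BeSa} we may write $\mcm=\mbr\times\mcn$, where the level sets of the first coordinate $t$ are space-like Cauchy hypersurfaces. A light ray is an inextendible future pointing null geodesic $\gamma(\tau)$, with the affine parameter normalized by $\tau=0$ and $dt/d\tau=1$ at $t=0$. The light rays form a manifold $\mcc$, which can be identified with the unit sphere bundle of $\{0\}\times\mcn$. The light ray transform is
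\begin{equation}\label{eq-L}
Lf(\gamma)=\int f(\gamma(\tau))\,d\tau,\qquad f\in C_0^\infty(\mcm).
\end{equation}
The integral is over the maximal interval of $\gamma$, which need not be $\mbr$. We fix smooth positive densities on $\mcm$ and $\mcc$, and write $K_N$ for the Schwartz kernel of the normal operator $N=L^tL$.

Wang \cite[Theorem 1.1]{Wan} proved that if $(\mcm,g)$ is null-geodesically complete and has no conjugate points, then $K_N$ is a paired Lagrangian distribution in $I^{-n/2,\,n/2-1}(\La_0,\La_1)$. Here $\La_0$ is the conormal bundle of the diagonal and $\La_1$ is the flow out of the light cone. Many spacetimes of physical interest have conjugate points, see \cite{HaEl}, and one might expect each family of them to contribute one more paired Lagrangian term. We find exactly when this happens, show that it fails in general, and prove a substitute which requires no hypothesis.

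To state the results, let $\mcx=\mcm\times\mcm$, let $\mcy$ be the $2n+1$ dimensional manifold of triples $y=(\gamma,\tau,\tau')$ with $\tau,\tau'$ in the domain of $\gamma\in\mcc$, and put
\[
F:\mcy\to\mcx,\qquad F(\gamma,\tau,\tau')=(\gamma(\tau),\gamma(\tau')).
\]
The flow out is a bundle over $\mcy$:
\[
\La_1=\{(\gamma(\tau),c\dot\gamma(\tau)^\flat;\ \gamma(\tau'),-c\dot\gamma(\tau')^\flat):\ (\gamma,\tau,\tau')\in\mcy,\ c\neq0\}.
\]
For a covector $\zeta$ at $\gamma(\tau)$, let $J_\zeta$ be the Jacobi field along $\gamma$ with $J_\zeta(\tau)=0$ and $J_\zeta'(\tau)=\zeta^\sharp$. The set of conjugate covectors is
\[
\La_c=\{(\gamma(\tau),\zeta;\ \gamma(\tau'),-J_\zeta'(\tau')^\flat):\ \zeta\text{ space-like},\ \zeta(\dot\gamma(\tau))=0,\ J_\zeta(\tau')\in\mbr\dot\gamma(\tau')\}.
\]
The triples with $\tau=\tau'$ contribute the space-like part of $\La_0$.

Let $k(y)=\dim\ker dF_y$ and $\Sigma=\{y:k(y)\geq1\}$. For $\tau\neq\tau'$, the number $k(y)$ is the multiplicity of $\gamma(\tau')$ as a conjugate point of $\gamma(\tau)$. A point $y\in\Sigma$ is \emph{regular} if $k$ is constant on $\Sigma$ near $y$, and \emph{singular} otherwise. Near a regular point, $\Sigma$ is a smooth hypersurface. A regular point $y$ is of \emph{fold type} if $k(y)=1$ and $\ker dF_y$ is transversal to $\Sigma$. It is of \emph{blow-down type} if $\ker dF$ is tangent to $\Sigma$ at all points of $\Sigma$ near $y$. In the latter case, $F$ maps a neighborhood of $y$ in $\Sigma$ onto a submanifold $\mcv$ of codimension $k+2$. The points with $\tau=\tau'$ are of blow-down type, with $k=n-1$ and $\mcv$ the diagonal. Regular points with $k\geq2$ are also of blow-down type, as in Warner's theorem \cite{War}. For $n=2$ every point of $\Sigma$ is regular.

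Below, ``at $\Xi$'' means microlocally near $\Xi$.

\begin{theorem}\label{thm-main}
Let $(\mcm,g)$ be globally hyperbolic of dimension $n+1$, $n\geq2$. Then $\La_1\subseteq\WF(K_N)\subseteq\La_1\cup\La_c$. Let $\Xi\in\La_1$ lie over $y\in\mcy$, and let $k=k(y)$.
\begin{enumerate}
\item If $k=0$, then $K_N\in I^{-n/2}(\La_1)$ at $\Xi$, with non-vanishing principal symbol.
\item If $k\geq1$, then $K_N$ is a paired Lagrangian distribution at $\Xi$, for some orders and some cleanly intersecting pair, if and only if $y$ is of blow-down type. In that case
\[
K_N\in I^{-n/2,\,(k-1)/2}(N^*\mcv,\La_1)\quad\text{at }\Xi,
\]
and near $\Xi$ the principal symbols do not vanish on $\La_c\subseteq N^*\mcv$ or on $\La_1\setminus N^*\mcv$.
\item If $y$ is regular, then $K_N$ is a finite sum of paired Lagrangian distributions at $\Xi$ if and only if $y$ is of blow-down or fold type. At a fold, two terms of order $(-n/2,0)$ suffice, and near $\Xi$ the set $\WF(K_N)$ consists of two Lagrangians which are tangent along their intersection.
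\end{enumerate}
\end{theorem}

In particular, we obtain the optimal hypothesis for Wang's theorem, and we see that allowing finite sums does not extend it to all spacetimes.

\begin{cor}\label{cor-main}
\begin{enumerate}
\item On a globally hyperbolic manifold, $K_N\in I^{-n/2,\,n/2-1}(\La_0,\La_1)$ if and only if no light ray contains a pair of conjugate points.
\item For every $n\geq2$ there is a static, geodesically complete, globally hyperbolic manifold of dimension $n+1$ on which $K_N$ is not a locally finite sum of paired Lagrangian distributions.
\end{enumerate}
\end{cor}

Next, we describe what remains true at all conjugate points. Call a properly supported first order classical pseudo-differential operator $P$ on $\mcx$ \emph{characteristic} if its principal symbol satisfies
\begin{equation}\label{eq-char}
\sigma(P)(F(y),\xi)=\langle\xi,dF_y\,Z(y,\xi)\rangle,\qquad y\in\mcy,\quad \xi\in T^*_{F(y)}\mcx\setminus0,
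\end{equation}
for some smooth $Z(y,\xi)\in T_y\mcy$ which is homogeneous of degree zero in $\xi$.

\begin{theorem}\label{thm-general}
Let $(\mcm,g)$ be globally hyperbolic of dimension $n+1$, $n\geq2$.
\begin{enumerate}
\item Let $\Xi\in\La_1$ lie over a point with $k\geq1$. There are coordinates $(x_0,u,v)\in\mbr\times\mbr^k\times\mbr^{2n+1-k}$, $v=(s,v')$, in which $\Xi=(0,dx_0)$, and a Fourier integral operator $U$ of order zero, elliptic at $\Xi$ and fixing $\Xi$, such that at $\Xi$
\begin{equation}\label{eq-normalform}
UK_N=\int_{\mbs^{k-1}}\int_{\sigma>0}e^{i(x_0\lambda+u\cdot\mu+\sigma q)}\,\chi(\lambda,\mu)\,\lambda^{-k/2}\sigma^{k/2-1}\,\tilde a\ d\sigma\,d\lambda\,d\mu\,d\omega .
\end{equation}
Here $\chi$ is a conic cut-off near $(1,0)$, and $q,\tilde a$ are smooth functions of $(\sqrt{\sigma/\lambda},\omega,\mu/\lambda,v)$. The function $q$ is real with $\p_sq>0$, and $\tilde a$ is compactly supported with $\tilde a(0,\omega,0,0)>0$.
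\item Let $x\in F(\mcy)$ and let $k$ be the largest multiplicity on $F^{-1}(x)$. For any number of characteristic operators $P_1,\dots,P_m$,
\[
P_1\cdots P_mK_N\in H^r\ \text{ near }x,\qquad r<-\max(k,1)/2.
\]
If all points of $\Sigma$ are regular, then $P$ is characteristic if and only if $\sigma(P)$ vanishes on $\La_1\cup\La_c$.
\end{enumerate}
\end{theorem}

Formula \eqref{eq-normalform} resembles the usual representation of a paired Lagrangian distribution, but its phase may contain odd powers of $\sqrt{\sigma/\lambda}$. Part (2) extends Melrose's iterated regularity property of paired Lagrangian distributions, see \cite{GrUh1}. The exponent $-k/2$ cannot be improved at points of blow-down type, by Theorem \ref{thm-main}(2).

Finally, we turn to the determination of singularities. Let $\mcg$ be the set of globally hyperbolic metrics on $\mcm$, with the Whitney $C^\infty$ topology.

\begin{theorem}\label{thm-generic}
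There is a residual, hence dense, subset of $\mcg$ whose elements have the following properties.
\begin{enumerate}
\item The set $\La_c\setminus\La_0$ is an immersed Lagrangian, also over the singular points of $\Sigma$. At each of its points, $K_N$ is a finite sum of Lagrangian distributions of order $-n/2$, one for each sheet, with non-vanishing principal symbols.
\item Let $n\geq3$, let $\mck\subseteq\mcm$ be compact, and let $(z,\zeta)$ be a space-like covector. There are $\psi\in C_0^\infty(\mcc)$ and a pseudo-differential operator $B$ of order one such that
\[
(z,\zeta)\notin\WF(BL^t\psi Lf-f)\quad\text{for all }f\in\mathcal E'(\mcm)\text{ with }\supp f\subseteq\mck.
\]
Thus $Lf$ determines the space-like part of $\WF(f)$, and this part is empty if $Lf\in C^\infty$.
\end{enumerate}
\end{theorem}

Part (2) is false for some metrics. On $\mbr\times\mbs^n$, the function $f(t,x)-f(t+\pi,-x)$ lies in the kernel of $L$ for every compactly supported $f$.

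We now compare these results with earlier work. The use of paired Lagrangian distributions for restricted ray transforms goes back to Greenleaf and Uhlmann \cite{GrUh0}. Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU} recovered space-like singularities in the absence of conjugate points, and showed that conjugate points cause microlocal cancellation when $n=2$. Quantitative instability of $L$ is studied in \cite{BMO}.

For the Riemannian ray transform, Stefanov and Uhlmann \cite{StUh} treated fold caustics, and obtained microlocal invertibility in dimension at least three under a canonical graph condition. Holman and Uhlmann \cite{HoUh} decomposed the normal operator when all conjugate pairs are regular, and pointed out that singular pairs occur generically. Chihara \cite{Chi} extended the decomposition to double fibration transforms with regular conjugate points, under additional hypotheses; see also the survey \cite{JaRa}. The clean composition calculus behind such decompositions does not apply to $L^tL$ at light-like covectors \cite{LOSU}, which are the subject of Theorem \ref{thm-main}.

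For static spacetimes with fold caustics, \cite[Section 7]{Wan} writes $K_N$ as an element of $I^{-n/2,\,n/2-1}(\La_0,\La_1)$ plus a Lagrangian distribution. Such a splitting can hold only away from the light-like covectors over the conjugate pairs, because the principal symbol on $\La_1$ is unbounded there; see \eqref{eq-symbol}. The obstruction in Theorem \ref{thm-main}(3) is related to the open umbrellas found by Felea and Greenleaf \cite{FeGr} in seismic imaging. At a singular point we prove that $K_N$ is not a single paired Lagrangian distribution, but we do not decide when it is a finite sum.

Section \ref{sec-pre} collects the microlocal facts that we use. Section \ref{sec-model} analyzes a model kernel, and Section \ref{sec-kernel} reduces $K_N$ to that model. Theorems \ref{thm-main} and \ref{thm-general} are proved in Section \ref{sec-proof}, and Theorem \ref{thm-generic} in Section \ref{sec-generic}.

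\section{Preliminaries}\label{sec-pre}
Let $\mcx$ be a manifold of dimension $d$. In the application $d=2n+2$, so that $1/2-d/4=-n/2$. We identify functions, densities and half-densities by means of fixed positive densities.

Two conic Lagrangians $\La_a,\La_b$ form a \emph{clean pair} if their intersection is a submanifold of positive codimension, possibly empty, whose tangent spaces are $T\La_a\cap T\La_b$. In statements at a point $\Xi$, the Lagrangians need only be closed submanifolds of a conic neighborhood of $\Xi$. We use the following properties of the classes $I^{p,l}(\La_a,\La_b)$ of \cite{MeUh,GuUh}; see also \cite[Section 1]{GrUh2} and \cite[Section 5]{DUV}.

An element of $I^{p,l}(\La_a,\La_b)$ has wave front set in $\La_a\cup\La_b$. It belongs to $I^{p+l}(\La_a)$ away from $\La_b$, and to $I^p(\La_b)$ away from $\La_a$. The class contains $I^p(\La_b)$, and it is invariant under Fourier integral operators of order zero associated with canonical transformations. Finally, write $x=(x',s,x'')\in\mbr^j\times\mbr\times\mbr^{d-j-1}$, and suppose that $c(x,\eta,\sigma)$ is supported in $|\sigma|\leq C|\eta|$ and satisfies
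\[
|\p_x^\alpha\p_\eta^{\alpha'}\p_\sigma^ic|\leq C_{\alpha\alpha'i}\langle\eta\rangle^{m-|\alpha'|}\langle\sigma\rangle^{m'-i}.
\]
Then, with $p=m+j/2-d/4$ and $l=m'+1/2$,
\begin{equation}\label{eq-pair}
\int e^{i(x'\cdot\eta+s\sigma)}c\,d\eta\,d\sigma\in I^{p,l}\big(N^*\{x'=0,\,s=0\},\,N^*\{x'=0\}\big).
\end{equation}

Next, let $F:\mcy\to\mcx$ be smooth, with $\dim\mcy=d-1$, and let $a\in C_0^\infty(\mcy)$. In local coordinates, the push-forward of $a$ is
\begin{equation}\label{eq-push}
F_*a(x)=(2\pi)^{-d}\int e^{i(x-F(y))\cdot\xi}a(y)\,dy\,d\xi .
\end{equation}
Put $\mcr=\{(y,\xi):\xi\in T^*_{F(y)}\mcx\setminus0,\ dF_y^t\xi=0\}$. The \emph{image} of $(y,\xi)\in\mcr$ is the point $(F(y),\xi)$. The set $\WF(F_*a)$ is contained in the image of the part of $\mcr$ over $\supp a$.

We call $(y,\xi)\in\mcr$ \emph{non-degenerate} if the $d-1$ components of $dF^t\xi$ have independent differentials there. With $|\xi|y$ and $\xi$ as the $2d-1$ fiber variables, the phase in \eqref{eq-push} is then non-degenerate, and the amplitude has order $1-d$. By \cite[Section 25.1]{Ho4}, a neighborhood of $(y,\xi)$ in $\mcr$ is embedded in $T^*\mcx$ as a Lagrangian. If $a$ is supported near $y$, then
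\begin{equation}\label{eq-nondeg}
F_*a\in I^{1/2-d/4}\ \text{ at }(F(y),\xi),\ \text{ with non-vanishing principal symbol if }a(y)\neq0.
\end{equation}

Our negative results rest on the following observation.

\begin{lemma}\label{lm-tangent}
Let $\La^1,\dots,\La^m$ be closed $d$ dimensional submanifolds of an open subset of $T^*\mcx$, and let $\La$ be a $d$ dimensional submanifold contained in their union. Then each point of $\La$ lies on some $\La^j$ which has the same tangent space as $\La$ at that point. If $m=2$, the pair is clean and $\La$ is connected, then $\La\subseteq\La^1$ or $\La\subseteq\La^2$.
\end{lemma}
\begin{proof}
Let $A_j$ be the closure in $\La$ of the interior of $\La\cap\La^j$ in $\La$. A finite union of nowhere dense sets is nowhere dense, so the $A_j$ cover $\La$. By continuity, $T\La=T\La^j$ on $A_j$. For a clean pair, $A_1$ and $A_2$ are therefore disjoint.
\end{proof}

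\section{Microlocal results for the model kernel}\label{sec-model}
Write $x=(x_0,u,v)\in\mbr\times\mbr^k\times\mbr^{d-k-1}$ and $v=(s,v')$. The dual variables are $\xi=(\lambda,\mu,\nu)$, and $\sigma$ is dual to $s$. Let $S(\theta,v)$, $\theta\in\mbr^k$, be a real smooth function near $0$ whose Hessian $H=S_{\theta\theta}$ satisfies
\begin{equation}\label{eq-S}
S(0)=0,\qquad dS(0)=0,\qquad H(0)=0,\qquad \p_sH(0)>0.
\end{equation}
The model is
\begin{equation}\label{eq-model}
F(\theta,v)=(S-\theta\cdot S_\theta,\ S_\theta,\ v),\qquad K=F_*a,\qquad \Xi_0=(0,dx_0),
\end{equation}
where $a\geq0$ is smooth and has small support near $0$. We assume $a(0)>0$; this is used only in statements about non-vanishing. We work in a small box around $0$, on which $\p_sH\geq c>0$. A change of the variables $v$ alone preserves the form of $F$.

We have $\ker dF=\ker H\subseteq\mbr^k_\theta$, so $\Sigma=\{\det H=0\}$. Moreover,
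\begin{equation}\label{eq-dF}
dF^t\xi=\big(H(\mu-\lambda\theta),\ \ \nu+\lambda S_v+S_{v\theta}(\mu-\lambda\theta)\big).
\end{equation}
For $\lambda\neq0$ put $\beta=\mu/\lambda$. The image of $\mcr$ in this region consists of the points
\begin{equation}\label{eq-Theta}
\Theta(\theta,\beta,v,\lambda)=\big(F(\theta,v);\ \lambda,\ \lambda\beta,\ -\lambda S_v-\lambda S_{v\theta}(\beta-\theta)\big)
\end{equation}
with $H(\theta,v)(\beta-\theta)=0$. In this section $\La_1$ is the Lagrangian formed by the points with $\beta=\theta$. The function $S_s$ is strictly convex in $\theta$, so comparing $\sigma$ components shows that a point \eqref{eq-Theta} with $\beta\neq\theta$ does not lie on $\La_1$. By \eqref{eq-dF}, the points of $\mcr$ with $\det H\neq0$ are non-degenerate. From now on $k\geq1$, except in Proposition \ref{prop-iter}.

\begin{lemma}\label{lm-sigma}
\begin{enumerate}
\item The set $\Sigma$ is nowhere dense, and the regular points are dense in $\Sigma$.
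\item The point $0$ is regular if and only if, near $0$, the set $\Sigma$ is contained in a smooth hypersurface. In that case $\Sigma=\{\varrho=0\}$ and $H=\varrho H_0$ near $0$, where $\varrho=\operatorname{tr}H$ and $H_0$ is smooth and positive definite.
\item If $0$ is regular and $k\geq2$, then $0$ is of blow-down type.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=(\theta,v')$. The eigenvalues of $H$ increase in $s$ at rate at least $c$. So for small $w$ each of them vanishes for exactly one value of $s$, and this value is $O(|w|)$. Hence $\Sigma$ is nowhere dense. The multiplicity is upper semicontinuous, so a point where it is minimal within an open subset of $\Sigma$ is regular. This proves (1).

If $0$ is regular, then $H=0$ on $\Sigma$. Both $\Sigma$ and the hypersurface $\{\varrho=0\}$ then meet each line $w=\text{const}$ exactly once, so they coincide, and $H=\varrho H_0$. Conversely, suppose that $\Sigma\subseteq\{\phi=0\}$ with $d\phi(0)\neq0$. Choose $s(w)=O(|w|)$ with $(s(w),w)\in\Sigma$. Then
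\[
0=\phi_s(0)s(w)+\phi_w(0)\cdot w+O(|w|^2),
\]
so $\phi_s(0)=0$ would force $d\phi(0)=0$. Thus $\phi_s(0)\neq0$, and each line $w=\text{const}$ meets $\Sigma$ only once. All $k$ eigenvalues vanish there, so $0$ is regular.

For (3), on $\Sigma$ we have $\p_{\theta_i}\p_{\theta_j}\p_{\theta_l}S=\varrho_{\theta_i}(H_0)_{jl}$, and this is symmetric in $i,j$. If $\varrho_\theta\neq0$, then all rows of $H_0$ are proportional, which is impossible for $k\geq2$.
\end{proof}

\subsection{The normal form}
Let $\chi(\lambda,\mu)$ be a symbol of order zero, supported in a small conic neighborhood of $(1,0)$ and in $\lambda\geq1$, and equal to one for large $\lambda$ in a smaller conic neighborhood. With a hat denoting the Fourier transform in $(x_0,u)$, define
\[
\widehat{Uf}(\lambda,\mu,v)=\chi(\lambda,\mu)\,e^{i\lambda S(\mu/\lambda,v)}\hat f(\lambda,\mu,v).
\]
By \eqref{eq-dF}, the full Fourier transform of $K$ decreases rapidly where $|\nu|\geq C|(\lambda,\mu)|$, so we may cut off this region. Then $U$ is a Fourier integral operator of order zero, elliptic at $\Xi_0$. Its canonical transformation subtracts $(S-\beta\cdot S_\theta,S_\theta)(\beta,v)$ from $(x_0,u)$ and adds $\lambda S_v(\beta,v)$ to $\nu$. It fixes $\Xi_0$ and maps $\La_1$ into $N^*\{x_0=0,\,u=0\}$. From \eqref{eq-model} we get $\widehat{UK}=\chi\,b(\lambda,\mu/\lambda,v)$, where
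\begin{equation}\label{eq-b}
b(\lambda,\beta,v)=\int e^{i\lambda\Psi}a(\theta,v)\,d\theta,\qquad \Psi=S(\beta,v)-S(\theta,v)-(\beta-\theta)\cdot S_\theta(\theta,v).
\end{equation}
Note that $\Psi_\theta=H(\theta,v)(\theta-\beta)$. Where $\det H(\beta,v)\neq0$, the critical point $\theta=\beta$ gives the principal symbol on $\La_1$:
\begin{equation}\label{eq-symbol}
(2\pi/\lambda)^{k/2}\,e^{i\pi\operatorname{sgn}H/4}\,|\det H(\beta,v)|^{-1/2}\,a(\beta,v).
\end{equation}

\begin{prop}\label{prop-normalform}
The distribution $UK$ has the form \eqref{eq-normalform}.
\end{prop}
\begin{proof}
Put $\theta=\beta+r\omega$ with $r\geq0$ and $\omega\in\mbs^{k-1}$. Then $\Psi=r^2q$, where
\[
q(r,\omega,\beta,v)=\int_0^1t\,H(\beta+tr\omega,v)\omega\cdot\omega\,dt,\qquad \p_sq\geq c/2.
\]
With $\sigma=\lambda r^2$ we have $r^{k-1}dr=\frac12\lambda^{-k/2}\sigma^{k/2-1}d\sigma$. This gives \eqref{eq-normalform} with $\tilde a=\frac12(2\pi)^{-k-1}a(\beta+r\omega,v)$.
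\end{proof}

\subsection{Blow-down points}
\begin{prop}\label{prop-blowdown}
Suppose that $0$ is of blow-down type, and let $\mcv=F(\Sigma)$. Then
\[
K\in I^{1/2-d/4,\,(k-1)/2}(N^*\mcv,\La_1).
\]
On $N^*\mcv\setminus\La_1$, the principal symbol of $K$ as a conormal distribution is non-negative. It is positive exactly on the image of the part of $\mcr$ where $a>0$. In particular, $\Xi_0$ is in the closure of $\WF(K)\setminus\La_1$.
\end{prop}
\begin{proof}
The hypersurface $\Sigma$ is transversal to $\p_s$ and tangent to every $\p_{\theta_j}$. After changing $s$ by a function of $v'$, we have $\Sigma=\{s=0\}$. Since $H=0$ there, $S|_{s=0}=S_0(v')+S_1(v')\cdot\theta$. Replacing $x_0$ and $u$ by $x_0-S_0$ and $u-S_1$ subtracts this function from $S$. So we may assume
\[
S=sG(\theta,v),\qquad G_{\theta\theta}>0,\qquad \mcv=\{x_0=0,\ u=0,\ s=0\}.
\]
The canonical transformation of $U$ then preserves $N^*\mcv$.

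In \eqref{eq-b} we now have $\Psi=s\Psi_1$, where $\Psi_1$ has a non-degenerate minimum, equal to zero, at $\theta=\beta$. By the Morse lemma with parameters, there is a change of variables $\theta\mapsto\tilde\theta$, smooth in $(\beta,v)$, with $\Psi_1=|\tilde\theta|^2$. The integral of a smooth function over the sphere $|\tilde\theta|=r$ is $r^{k-1}$ times a smooth even function of $r$, and the latter is a smooth function of $r^2$. Hence
\[
b=\lambda^{-k/2}\int_0^\infty e^{is\sigma}\sigma^{k/2-1}a_1(\sigma/\lambda,\beta,v)\,d\sigma,
\]
with $a_1$ smooth and vanishing for large $\sigma/\lambda$. Split the integral with a smooth cut-off in $1\leq\sigma\leq2$. The part with bounded $\sigma$ is a symbol of order $-k/2$ in $(\lambda,\mu)$. It contributes an element of $I^{1/2-d/4}(N^*\{x_0=0,\,u=0\})$ to $UK$. The other part contributes an integral \eqref{eq-pair} with $j=k+1$, $m=-k/2$ and $m'=k/2-1$. Since $\supp a$ is small, this proves the first assertion near $\La_1\cap\{\lambda>0\}$. Complex conjugation gives it near $\La_1\cap\{\lambda<0\}$.

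The rest of $\WF(K)$ lies in $N^*\mcv\setminus\La_1$, and there we may assume that $a$ is supported where $|s|$ is as small as we please. Put $\eta=(\lambda,\mu,\sigma)$ and $V=(G-\theta\cdot G_\theta,G_\theta,1)$. The Fourier transform of $K$ in $(x_0,u,s)$ is
\[
\int e^{-isV(\theta,v)\cdot\eta}a(\theta,v)\,d\theta\,ds,\qquad\text{and}\qquad\p_\theta(V\cdot\eta)=G_{\theta\theta}(\mu-\lambda\theta).
\]
At $s=0$, the equations $V\cdot\eta=0$ and $\mu=\lambda\theta$ together describe $\La_1$. Away from $\La_1$, we can therefore use $V\cdot\eta/|\eta|$ as one of the $\theta$ coordinates near its zeros. Elsewhere the phase is not stationary in $s$. Stationary phase in $s$ and this coordinate shows that the integral is a symbol of order $-1$, with principal part
\begin{equation}\label{eq-conormal}
2\pi\int\delta(V\cdot\eta)\,a\big|_{s=0}\,d\theta .
\end{equation}
Thus $K$ is conormal to $\mcv$ there, of order $-1+(k+2)/2-d/4$, which is the required $p+l$. By \eqref{eq-dF}, the set $\mcr$ over $s=0$ is given by $V\cdot\eta=0$ and the vanishing of the variables dual to $v'$. So \eqref{eq-conormal} gives the assertion about the symbol. In particular $\Theta(0,\beta,0,1)\in\WF(K)\setminus\La_1$ for small $\beta\neq0$.
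\end{proof}

\subsection{Points of multiplicity one}
Let $k=1$. Then $\Sigma=\{s=h(\theta,v')\}$ for a smooth function $h$. The origin is of fold type if $h_\theta(0)\neq0$, and of blow-down type if $h_\theta$ vanishes identically near $0$. Define
\[
\iota(\theta,\beta,v',\lambda)=\Theta\big(\theta,\beta,(h(\theta,v'),v'),\lambda\big),\qquad\lambda>0.
\]
By \eqref{eq-Theta}, the part of $\WF(K)$ in $\lambda>0$ lies in the union of $\La_1$ and the range of $\iota$.

\begin{lemma}\label{lm-WF}
If $(\theta,\beta,v')$ is small and $h_\theta(\theta,v')\neq0$, then $\iota(\theta,\beta,v',\lambda)\in\WF(K)$.
\end{lemma}
\begin{proof}
Since $\WF(K)$ is closed, it suffices to prove this for a dense subset of the open set of parameters where $h_\theta\neq0$ and $\beta\neq\theta$. The corresponding points of $\mcr$ are non-degenerate, by \eqref{eq-dF} and $H_s>0$. By \eqref{eq-nondeg}, the assertion holds whenever no other point of $\mcr$ has the same image.

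Suppose that on a nonempty open set of parameters there is such another point. It has the same $\beta,v,\lambda$, and some $\theta^*\neq\theta$. Comparing $\sigma$ components gives
\begin{equation}\label{eq-ell}
\ell(\theta^*,\beta,v)=\ell(\theta,\beta,v),\qquad\text{where }\ \ell=S_s+(\beta-\theta)S_{s\theta}.
\end{equation}
As $\ell_\theta=(\beta-\theta)H_s$, the number $\theta^*$ is unique and lies strictly on the other side of $\beta$. By the implicit function theorem it is a smooth function of $(\theta,\beta,v')$. The derivative $\ell_\beta=S_{s\theta}$ is strictly increasing in $\theta$, so differentiating \eqref{eq-ell} in $\beta$ gives $\p_\beta\theta^*\neq0$.

Since $\theta^*\neq\beta$, we must have $H(\theta^*,v)=0$, that is, $h(\theta^*,v')=h(\theta,v')$. Differentiating this identity in $\beta$ gives $h_\theta(\theta^*,v')=0$. Differentiating it in $\theta$ then gives $h_\theta(\theta,v')=0$, a contradiction.
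\end{proof}

\begin{prop}\label{prop-one}
Let $k=1$.
\begin{enumerate}
\item If $0$ is of fold type, then $\iota$ embeds a neighborhood of $(0,0,0,1)$ as a Lagrangian $\La_f\subseteq\WF(K)$. The intersection $\La_f\cap\La_1$ is the hypersurface $\beta=\theta$ of $\La_f$, and $T\La_f=T\La_1$ along it.
\item If $0$ is neither of fold nor of blow-down type, then near $\Xi_0$ the set $\WF(K)$ is not contained in a finite union of closed $d$ dimensional submanifolds.
\end{enumerate}
\end{prop}
\begin{proof}
Differentiating \eqref{eq-Theta} at a point with $H=0$, we find
\begin{equation}\label{eq-diota}
\p_\theta\Theta=(\beta-\theta)B,\qquad \p_\theta\iota=h_\theta A+(\beta-\theta)B,
\end{equation}
where $A=\p_s\Theta$ and $B=(0;0,0,-\lambda H_v)$. The vectors $A$ and $B$ are independent, because $ds(A)=1$, $ds(B)=0$ and $H_s\neq0$. Both are annihilated by $d(\mu/\lambda)$, $dv'$ and $d\lambda$, and these forms are dual to $\p_\beta\iota$, $\p_{v'}\iota$ and $\p_\lambda\iota$. Hence
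\begin{equation}\label{eq-indep}
A,\ B,\ \p_\beta\iota,\ \p_{v'}\iota,\ \p_\lambda\iota\quad\text{are linearly independent.}
\end{equation}
In particular $\iota$ is an immersion wherever $h_\theta\neq0$. Its range is Lagrangian there, since the canonical one-form vanishes on the image of $\mcr$.

In case (1), Lemma \ref{lm-WF} gives $\La_f\subseteq\WF(K)$, and the intersection was identified after \eqref{eq-Theta}. At $\beta=\theta$, by \eqref{eq-diota}, both $T\La_f$ and $T\La_1$ are spanned by $\p_\beta\Theta$, $\p_v\Theta$ and $\p_\lambda\Theta$.

In case (2), $h_\theta(0)=0$, and there is a sequence $(\theta_j,v_j')\to0$ on which $h_\theta\neq0$. Given $\alpha\in\mbr$, put $\beta_j=\theta_j+\alpha h_\theta(\theta_j,v_j')$. By Lemma \ref{lm-WF}, a neighborhood of $(\theta_j,\beta_j,v_j',1)$ is embedded by $\iota$ in $\WF(K)$. The points $\iota(\theta_j,\beta_j,v_j',1)$ tend to $\Xi_0$, and the tangent spaces at these points converge to
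\[
\operatorname{span}\{A+\alpha B,\ \p_\beta\iota,\ \p_{v'}\iota,\ \p_\lambda\iota\}.
\]
By \eqref{eq-indep}, different $\alpha$ give different limits. If $\WF(K)$ were contained in $\La^1\cup\dots\cup\La^m$ near $\Xi_0$, Lemma \ref{lm-tangent} would force every limit to be one of the spaces $T_{\Xi_0}\La^j$.
\end{proof}

\begin{prop}\label{prop-fold}
If $0$ is of fold type, then at $\Xi_0$ the distribution $K$ is a sum of two paired Lagrangian distributions of order $(1/2-d/4,\,0)$.
\end{prop}
\begin{proof}
Since $H_\theta\neq0$ and $H_s\neq0$, we can change the coordinate $s$ so that $\Sigma=\{s=\theta\}$. Then $\Psi_\theta$ is $(\theta-\beta)(\theta-s)$ times a non-vanishing smooth function. The critical values of $\Psi$ are $0$ and $R(\beta,v)=\Psi|_{\theta=s}$. With $\rho=s-\beta$, integration shows that $R$ is $\rho^3$ times a non-vanishing smooth function. So $\kappa=(3R/4)^{1/3}$ is a smooth non-vanishing multiple of $\rho$.

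At the origin, $\Psi_\theta=\Psi_{\theta\theta}=0$ and $\Psi_{\theta\theta\theta}\neq0$. By \cite[Theorem 7.5.13]{Ho1}, a change of the variable $\theta$ reduces $\Psi$ to $T^3/3+c_1T+c_0$, with $c_0,c_1$ depending on $(\beta,v)$. The critical values give $c_1=-\kappa^2$ and $c_0=R/2$. The uniform stationary phase expansion \cite[Theorem 7.7.18]{Ho1} now reads
\[
b=e^{i\lambda R/2}\big(\lambda^{-1/3}a_0\Ai(-w^2)+\lambda^{-2/3}a_1\Ai'(-w^2)\big)+O(\lambda^{-\infty}),\qquad w=\lambda^{1/3}\kappa,
\]
where $a_0,a_1$ are symbols of order zero in $\lambda$, smooth in $(\beta,v)$. The derivatives of the remainder are polynomially bounded, and hence $O(\lambda^{-\infty})$ by interpolation. The asymptotic expansion of the Airy function gives
\[
\Ai(-w^2)=\sum_\pm e^{\pm2iw^3/3}f_\pm(w),\qquad \Ai'(-w^2)=\sum_\pm e^{\pm2iw^3/3}g_\pm(w),\qquad w\in\mbr,
\]
with symbols $f_\pm\in S^{-1/2}(\mbr)$ and $g_\pm\in S^{1/2}(\mbr)$. Since $2w^3/3=\lambda R/2$, we obtain $b=b_1+e^{i\lambda R}b_2$ up to a rapidly decreasing term. In the variables $(\lambda,\rho,\beta,v')$ we have
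\[
|\p_\lambda^j\p_\rho^m\p_{\beta,v'}^\alpha b_i|\leq C\lambda^{-1/2-j}(|\rho|+\lambda^{-1/3})^{-1/2-m},
\]
and we may take $b_i$ compactly supported in $v$.

Let $\tilde b_i(\lambda,\sigma,\beta,v')$ be the Fourier transform of $b_i$ in $\rho$. Splitting the integral at $|\rho|\sim\langle\sigma\rangle^{-1}$ and integrating by parts on the outer part, we get
\[
|\p_\lambda^j\p_\sigma^m\p_{\beta,v'}^\alpha\tilde b_i|\leq C\lambda^{-1/2-j}\langle\sigma\rangle^{-1/2-m}.
\]
Integration by parts also gives rapid decrease in $|\sigma|/\lambda^{1/3}$. So we may cut off $\tilde b_i$ to $|\sigma|\leq\lambda$, with a smooth error. The contribution of $b_1$ to $UK$ is a constant multiple of
\[
\int e^{i(x_0\lambda+u\mu+s\sigma)}\,e^{-i\sigma\mu/\lambda}\,\chi\,\tilde b_1(\lambda,\sigma,\mu/\lambda,v')\,d\sigma\,d\lambda\,d\mu .
\]
This is obtained from an integral \eqref{eq-pair}, with $j=2$ and $m=m'=-1/2$, by applying the Fourier multiplier $e^{-i\sigma\mu/\lambda}$, which is an elliptic Fourier integral operator of order zero at $\Xi_0$. The contribution of $b_2$ has the same form, after we remove the factor $e^{i\lambda R(\mu/\lambda,v)}$ by an operator of the same type as $U$. The invariance of the paired Lagrangian classes completes the proof.
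\end{proof}

\subsection{Iterated regularity}
\begin{prop}\label{prop-iter}
Let $k\geq0$, and let $P_1,\dots,P_m$ satisfy \eqref{eq-char} and have compactly supported kernels. Then $P_1\cdots P_mK\in H^r(\mbr^d)$ for $r<-\max(k,1)/2$.
\end{prop}
\begin{proof}
For a symbol $b(y,\xi)$ of order zero, supported over $\supp a$, put
\[
K_b=\int b(y,D)\delta_{F(y)}\,dy=(2\pi)^{-d}\int e^{i(x-F(y))\cdot\xi}\,b(y,\xi)\,dy\,d\xi .
\]
The right symbol of $P\,b(y,D)$ equals $\sigma(P)b$ modulo symbols of order zero, smoothly in $y$. Hence $PK_b$ is an integral of the same form, with amplitude $\sigma(P)(F(y),\xi)b(y,\xi)$ modulo symbols of order zero. By \eqref{eq-char},
\[
\sigma(P)(F(y),\xi)\,e^{-iF(y)\cdot\xi}=iZ\cdot\p_y\,e^{-iF(y)\cdot\xi}.
\]
Integration by parts in $y$ gives $PK_b=K_{b'}$ with $b'$ of order zero. So it suffices to estimate $K_b$.

Let $\mathcal F$ be the full Fourier transform. We insert a smooth dyadic cut-off, expand the square and integrate by parts in $\xi$. For every $M$ this gives
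\begin{equation}\label{eq-dyadic}
\int_{|\xi|\sim2^j}|\mathcal FK_b|^2\,d\xi\leq C_M2^{jd}\iint_{(\supp a)^2}\big(1+2^j|F(y)-F(y^*)|\big)^{-M}dy\,dy^* .
\end{equation}
We bound the measure of the set where $|F(y)-F(y^*)|\leq\eps$, for $\eps\leq1/2$. If $k=0$, it is $O(\eps^{d-1})$. If $k\geq1$, write $y=(\theta,v)$ and $y^*=(\theta+\rho\omega,v^*)$ with $\rho\geq0$ and $|\omega|=1$. On this set, $|v-v^*|\leq\eps$ and
\[
\Big|\rho\int_0^1H(\theta+t\rho\omega,v)\omega\cdot\omega\,dt\Big|=\big|\omega\cdot\big(S_\theta(\theta+\rho\omega,v)-S_\theta(\theta,v)\big)\big|\leq C\eps .
\]
Since $\p_sH\geq c$, this confines $s$ to an interval of length at most $C\min(1,\eps/\rho)$. The measure is therefore at most
\[
C\eps^{d-k-1}\int_0^C\min(1,\eps/\rho)\,\rho^{k-1}d\rho\leq C\eps^{d-k}\log(1/\eps).
\]
Thus the right side of \eqref{eq-dyadic} is $O(j\,2^{j\max(k,1)})$, which proves the proposition.
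\end{proof}

\section{The Schwartz kernel}\label{sec-kernel}
We return to the globally hyperbolic manifold $(\mcm,g)$. By \eqref{eq-L},
\[
\langle Nf_2,f_1\rangle=\int_\mcy f_1(\gamma(\tau))\,f_2(\gamma(\tau'))\,d\tau\,d\tau'\,d\gamma .
\]
So $K_N=F_*1$, where $\mcy$ carries the density $d\tau\,d\tau'\,d\gamma$. Likewise, the kernel of $L^t\psi L$ is $F_*\psi$.

A light ray crosses each level set of $t$ exactly once, and transversally. Therefore the point $\gamma(\tau)$, the null direction of $\gamma$ there and the number $t(\gamma(\tau'))$ identify $\mcy$ with the product of a sphere bundle over $\mcm$ and $\mbr$. It follows that $F$ is proper, and that $\La_1$ is a closed embedded submanifold of $T^*\mcx\setminus0$ of dimension $d=2n+2$.

For $\zeta(\dot\gamma(\tau))=0$, the field $J_\zeta$ is orthogonal to $\dot\gamma$. We write $[J_\zeta]$ for its class in the bundle $\dot\gamma^\perp/\mbr\dot\gamma$, which has rank $n-1$.

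\begin{lemma}\label{lm-R}
Let $y=(\gamma,\tau,\tau')$ and $\xi=(\zeta,-\zeta')$. Then $dF_y^t\xi=0$ if and only if
\begin{equation}\label{eq-R}
\zeta(\dot\gamma(\tau))=0,\qquad \zeta'=J_\zeta'(\tau')^\flat,\qquad [J_\zeta(\tau')]=0.
\end{equation}
The image of $\mcr$ is the disjoint union of $\La_1$ and $\La_c$, and each point of $\La_1$ is the image of only one point of $\mcr$. A point of $\mcr$ is non-degenerate if and only if $[J_\zeta(\tau')]$, as a section over the manifold $\{(y,\zeta):\zeta(\dot\gamma(\tau))=0\}$, is transversal to the zero section there.
\end{lemma}
\begin{proof}
Variations of $\gamma$ through null geodesics give the Jacobi fields $W$ with $g(W',\dot\gamma)=0$. The differential $dF$ maps a tangent vector of $\mcy$ to a pair
\[
(\delta z,\delta z')=\big(W(\tau)+\alpha\dot\gamma(\tau),\ W(\tau')+\alpha'\dot\gamma(\tau')\big).
\]
The quantities $\alpha$, $\delta z'$ and $[W'(\tau')]$ are linear coordinates on $T_y\mcy$. The coefficient of $\alpha$ in $\zeta(\delta z)-\zeta'(\delta z')$ is $\zeta(\dot\gamma(\tau))$. When this vanishes, the constancy of the Wronskian $g(J_\zeta',W)-g(J_\zeta,W')$ gives
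\[
\zeta(\delta z)-\zeta'(\delta z')=\big(J_\zeta'(\tau')^\flat-\zeta'\big)(\delta z')-g\big(J_\zeta(\tau'),W'(\tau')\big).
\]
This proves \eqref{eq-R}. The first two conditions in \eqref{eq-R} are $n+2$ independent linear equations in $\xi$, so non-degeneracy is equivalent to the transversality of the third condition on their solution set.

A covector which annihilates $\dot\gamma$ is either space-like or a multiple of $\dot\gamma^\flat$. The first case gives $\La_c$, and the second gives $\La_1$. In the second case $\zeta$ determines $\gamma$ and $\tau$, and then the point $\gamma(\tau')$ determines $\tau'$.
\end{proof}

Since $\dim\mcx=\dim\mcy+1$, the lemma also shows that $k(y)$ is the dimension of the space of $\zeta$ modulo $\dot\gamma^\flat$ with $[J_\zeta(\tau')]=0$. This is the usual multiplicity. The canonical one-form vanishes on the image of $\mcr$, so $\La_1$ is Lagrangian.

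The next result combines the generating function of a Legendre map, see \cite{AGV}, with the positivity of conjugate point crossings which is familiar from Morse index theory, see \cite{Dui}.

\begin{prop}\label{prop-reduce}
Let $\Xi\in\La_1$ lie over $y_0$, and let $k=k(y_0)$. There are coordinates centered at $y_0$ and $F(y_0)$ in which $F$ is given by \eqref{eq-S} and \eqref{eq-model}, $\Xi=\Xi_0$, and $\La_1$ is the Lagrangian of Section \ref{sec-model}. Moreover, $K_N=K$ at $\Xi$ for a suitable amplitude $a$.
\end{prop}
\begin{proof}
Let $y_0=(\gamma,\tau_0,\tau_0')$, and let $c\neq0$ be the constant which defines $\Xi$. Put $y(s)=(\gamma,\tau_0,\tau_0'+s)$, and let $\Xi(s)$ be its lift to $\La_1$ with the same constant. The curve $F(y(s))$ is regular, and $\Xi(s)$ annihilates the range of $dF_{y(s)}$. So we can choose coordinates $(x_0,u,v)$ in which this curve is the $s$ axis, $\Xi(s)=dx_0$ along it, and the range of $dF_{y_0}$ is $\{dx_0=0,\,du=0\}$.

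Each $y$ near $y_0$ has a unique lift to $\La_1$ of the form $dx_0+\theta\cdot du+\nu\cdot dv$. We regard $x_0,u,v,\theta,\nu$ as functions on $\mcy$. They satisfy
\begin{equation}\label{eq-contact}
dx_0+\theta\cdot du+\nu\cdot dv=0.
\end{equation}
We claim that $(\theta,v)$ are coordinates. Suppose that $X\in T_{y_0}\mcy$ is annihilated by $d\theta$ and $dv$. Then $dF(X)=0$. Contracting the differential of \eqref{eq-contact} with $X$ gives $d\nu(X)\cdot dv=0$ on $T_{y_0}\mcy$, so $d\nu(X)=0$. Since the lift is an immersion, $X=0$, which proves the claim.

Put $S=x_0+\theta\cdot u$. By \eqref{eq-contact}, $dS=u\cdot d\theta-\nu\cdot dv$. Hence $u=S_\theta$ and $\nu=-S_v$, which gives \eqref{eq-model} and the description of $\La_1$. We have $S(0)=0$ and $dS(0)=0$, and $H(0)=0$ because $du=0$ on $T_{y_0}\mcy$. Also, $y(s)$ is the $s$ axis in $\mcy$.

It remains to compute $\p_sH(0)$. Let $0\neq\eta\in\mbr^k$. The vector $\eta\cdot\p_\theta$ lies in $\ker dF_{y_0}$, so it is tangent to a curve in $\mcy$ along which the first point $z=\gamma(\tau_0)$ is fixed. Write the image of this curve as $(z,\gamma_\eps(\tau_0'))$, where the $\gamma_\eps$ are affinely parametrized null geodesics through $z$ and $\gamma_0=\gamma$. The Jacobi field $W=\p_\eps\gamma_\eps|_{\eps=0}$ vanishes at $\tau_0'$. The vector $W'(\tau_0')$ is orthogonal to $\dot\gamma$, and it is not proportional to $\dot\gamma$ because $\eta\neq0$. Hence it is space-like.

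Let $x(\eps,s)=(z,\gamma_\eps(\tau_0'+s))$, and let $\xi(\eps,s)=c\,(\dot\gamma_\eps^\flat|_z,-\dot\gamma_\eps^\flat(\tau_0'+s))$ be its lift to $\La_1$. In local coordinates put $Q(s)=\p_\eps\xi\cdot\p_\eps x|_{\eps=0}$. As $\p_\eps x(0,0)=0$, the number $Q'(0)=\p_\eps\xi\cdot\p_s\p_\eps x$ does not depend on the coordinates, and
\[
Q'(0)=-c\,g\big(W'(\tau_0'),W'(\tau_0')\big).
\]
In the model coordinates, $\xi=\lambda(1,\theta,-S_v)$ with $\lambda=1$ at $\eps=0$. Using \eqref{eq-model}, we find
\[
Q=H\,\p_\eps\theta\cdot\p_\eps\theta-S_{vv}\,\p_\eps v\cdot\p_\eps v .
\]
At $s=0$ we have $H=0$, $\p_\eps v=0$ and $\p_\eps\theta=\eta$. Therefore $Q'(0)=\p_sH(0)\eta\cdot\eta$. So $\p_sH(0)$ is definite, and it is positive after replacing $s$ by $-s$ if necessary.

Finally, let $\phi\geq0$ be supported near $y_0$ and equal to one near $y_0$. By Lemma \ref{lm-R} and the properness of $F$, we have $\Xi\notin\WF(F_*(1-\phi))$. Take $K=F_*\phi$.
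\end{proof}

Proposition \ref{prop-reduce} and Lemma \ref{lm-sigma} justify the statements about $\Sigma$ in the introduction. In particular, the hypersurface $\tau=\tau'$ has multiplicity $n-1$, and it contains all nearby points of $\Sigma$ because short geodesic segments have no conjugate points. The kernel of $dF$ along it consists of the variations of the direction of $\gamma$, and these are tangent to it.

\section{Proof of Theorems \ref{thm-main} and \ref{thm-general}}\label{sec-proof}
\begin{proof}[Proof of Theorem \ref{thm-main}]
Lemma \ref{lm-R} gives $\WF(K_N)\subseteq\La_1\cup\La_c$. Part (1) follows from Proposition \ref{prop-reduce} and \eqref{eq-nondeg}. Since $\Sigma$ is nowhere dense, it also gives $\La_1\subseteq\WF(K_N)$.

If $y$ is of blow-down type, then the conclusion of (2) follows from Propositions \ref{prop-reduce} and \ref{prop-blowdown}, together with part (1).

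Conversely, let $k\geq1$, and suppose that $\WF(K_N)\subseteq\La_a\cup\La_b$ near $\Xi$ for a clean pair. We apply Lemma \ref{lm-tangent} to $\La_1$. After relabeling and shrinking the neighborhood, we may assume that $\La_b=\La_1$. Hence
\begin{equation}\label{eq-closure}
\overline{\WF(K_N)\setminus\La_1}\subseteq\La_a\quad\text{near }\Xi .
\end{equation}
There is no fold point near $y$. Indeed, at such a point the Lagrangian $\La_f$ of Proposition \ref{prop-one}(1) would be contained in $\La_a$, by \eqref{eq-closure}. Then $T\La_a=T\La_1$ at a common point, which is impossible for a clean pair. By Lemma \ref{lm-sigma}(3), every regular point near $y$ is therefore of blow-down type.

By Proposition \ref{prop-blowdown} and \eqref{eq-closure}, the lifts of these points near $\Xi$ lie in $\La_a$. Regular points are dense in $\Sigma$, so the same holds for all points of $\Sigma$ near $y$. But $\La_a\cap\La_1$ is a conic submanifold of positive codimension in $\La_1$. Thus $\Sigma$ lies in a hypersurface near $y$. By Lemma \ref{lm-sigma}(2), the point $y$ is regular, and hence of blow-down type. This proves (2).

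For (3), the blow-down case is contained in (2). The fold case follows from Propositions \ref{prop-one}(1) and \ref{prop-fold}. Any other regular point has $k=1$, by Lemma \ref{lm-sigma}(3). At such a point, Proposition \ref{prop-one}(2) shows that $\WF(K_N)$ is not contained in a finite union of Lagrangians near $\Xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
(1) If no light ray has conjugate points, then $\Sigma=\{\tau=\tau'\}$. Decompose $K_N=F_*1$ by a locally finite partition of unity on $\mcy$. The terms near $\Sigma$ lie in $I^{-n/2,\,n/2-1}(\La_0,\La_1)$, by Proposition \ref{prop-blowdown} with $k=n-1$. The other terms lie in $I^{-n/2}(\La_1)$, by \eqref{eq-nondeg}.

Conversely, if $\Sigma$ contains a point with $\tau\neq\tau'$, then by Lemma \ref{lm-sigma} it contains such a point of blow-down or fold type. By Proposition \ref{prop-blowdown} or \ref{prop-one}(1), the set $\WF(K_N)$ is then not contained in $\La_0\cup\La_1$.

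(2) Let $\mcs$ be a prolate spheroid, and give $\mcm=\mbr\times\mcs\times\mbr^{n-2}$ the product Lorentzian metric. Consider the light rays which issue from a fixed point over the equator and are constant in the last factor. They are parametrized by an angle $\vartheta$. The first conjugate point occurs at a parameter $T(\vartheta)$, which is a smooth function on the circle. It has multiplicity one, and $\ker dF$ is spanned by $\p_\vartheta$ there. The hypersurface $\Sigma$ is transversal to $\p_{\tau'}$ and tangent to $\p_\vartheta+T'\p_{\tau'}$. So the point is a fold exactly when $T'(\vartheta)\neq0$.

The curvature of $\mcs$ attains its minimum only on the equator. By Sturm comparison, $T$ is smaller along a meridian than along the equator. Hence $\{T'\neq0\}$ is a nonempty proper open subset of the circle. A boundary point of this set gives a regular point which is not a fold but is a limit of folds, and so is not of blow-down type. Now apply Theorem \ref{thm-main}(3).
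\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Part (1) follows from Propositions \ref{prop-reduce} and \ref{prop-normalform}. For (2), cover the compact set $F^{-1}(x)$ by finitely many charts as in Proposition \ref{prop-reduce}. Near $x$, the kernel $K_N$ is then a finite sum of model kernels with multiplicities at most $k$. By pseudolocality we may cut off the $P_j$ in each chart and apply Proposition \ref{prop-iter}.

For the last assertion, note that \eqref{eq-char} says that $\sigma(P)(F(y),\xi)$ lies in the ideal generated by the components of $dF^t\xi$. This implies that it vanishes on $\mcr$. The converse is local on $|\xi|=1$. Let $\tilde\mu=\mu-\lambda\theta$, and let $\tilde\nu$ be the second component of \eqref{eq-dF}. Near a regular point, Lemma \ref{lm-sigma}(2) shows that the ideal is generated by the components of $\tilde\nu$ and $\varrho\tilde\mu$. The functions $\varrho,\tilde\mu,\tilde\nu$ are part of a coordinate system in $(y,\xi)$, and
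\[
\mcr=\{\tilde\nu=0,\ \varrho=0\}\cup\{\tilde\nu=0,\ \tilde\mu=0\}.
\]
By Taylor's formula, a smooth function which vanishes on $\mcr$ lies in the ideal. Away from $\Sigma$ the same holds because the points of $\mcr$ are non-degenerate. A partition of unity and extension by homogeneity give $Z$.
\end{proof}

\section{Space-like singularities}\label{sec-generic}
Global hyperbolicity is an open condition in the Whitney topology \cite{BeMi}, so $\mcg$ is a Baire space. Fix an auxiliary Riemannian metric on $\mcm$, with norm $|\cdot|$. For a space-like $\zeta\in T_z^*\mcm$, let $\mcs_\zeta$ be the set of null vectors $w\in T_z\mcm$ with $|w|=1$ and $\zeta(w)=0$. It is a compact manifold of dimension $n-2$. Put $\gamma_w(\tau)=\exp_z(\tau w)$.

For $m\geq1$, let $\mcp_m(g)$ be the manifold of tuples $(z,\zeta,w_1,\tau_1,\dots,w_m,\tau_m)$ in which $\zeta$ is space-like with $|\zeta|=1$, the $w_i\in\mcs_\zeta$ are pairwise non-proportional, and $\tau_i\neq0$ is in the domain of $\gamma_{w_i}$. Its dimension is $2n+1+m(n-1)$. Define
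\[
\mcj_m=\big([J_\zeta(\tau_1)],\dots,[J_\zeta(\tau_m)]\big),
\]
where the $i$-th Jacobi field is taken along $\gamma_{w_i}$ and vanishes at $z$. This is a section of a vector bundle of rank $m(n-1)$ over $\mcp_m(g)$. We make it transversal by perturbing the curvature along a geodesic, a method familiar from \cite{KlTa}.

\begin{prop}\label{prop-trans}
For $g$ in a residual subset of $\mcg$, all the sections $\mcj_m$ are transversal to the zero section.
\end{prop}
\begin{proof}
\emph{Step 1.} Fix $g$ and a zero of $\mcj_m$. We show that compactly supported perturbations of $g$ which leave the tuple and its geodesics unchanged produce every first variation of $\mcj_m$.

The geodesic segments from $z$ to the points $\gamma_{w_i}(\tau_i)$ are embedded, and any two of them meet in finitely many points. So the $i$-th segment, denoted by $\gamma$, contains a short subarc which misses $z$ and the other segments. Let $E_1,\dots,E_{n-1}$ be parallel orthonormal fields along $\gamma$ which are orthogonal to $\dot\gamma$. The components $Y_j=g(J_\zeta,E_j)$ represent $[J_\zeta]$, and they solve $Y''+\mathsf RY=0$, where $\mathsf R$ is the symmetric curvature matrix. Since $\zeta$ is space-like, $Y\not\equiv0$.

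Near the subarc, extend $\tau$ to a smooth function, and choose functions $y^j$ which vanish on $\gamma$ and satisfy $dy^j=E_j^\flat$ along $\gamma$. Let $\mathsf A(\tau)$ be a smooth symmetric matrix supported inside the subarc, and let $\phi$ be a cut-off equal to one near the corresponding part of $\gamma$. Put
\[
e=-\phi\sum_{j,l}\mathsf A_{jl}(\tau)\,y^jy^l\,d\tau^2 .
\]
The tensor $e$ vanishes to second order on $\gamma$. So $g+\eps e$ has the same geodesic $\gamma$ and the same parallel transport along it, while $\mathsf R$ becomes $\mathsf R+\eps\mathsf A$. If $\supp\phi$ is small, the other segments are unaffected.

The first variation of $Y$ satisfies $\delta Y''+\mathsf R\,\delta Y=-\mathsf AY$, with zero initial data. For a solution $X$ of $X''+\mathsf RX=0$ with $X(\tau_i)=0$, Green's formula gives
\[
X'(\tau_i)\cdot\delta Y(\tau_i)=\int_0^{\tau_i}X\cdot\mathsf AY\,d\tau .
\]
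If the map $\mathsf A\mapsto\delta Y(\tau_i)$ were not onto, the integral would vanish for some $X\not\equiv0$ and all $\mathsf A$. Then $X\otimes Y+Y\otimes X=0$ on the subarc. This is impossible, because the zeros of $X$ and $Y$ are isolated. We can vary each component of $\mcj_m$ separately in this way, which completes Step 1.

\emph{Step 2.} Let $\mcp_{m,j}(g)$ be the subset of $\mcp_m(g)$ on which
\[
g(\zeta,\zeta)\geq1/j,\qquad |w_i\pm w_{i'}|\geq1/j\ \ (i\neq i'),\qquad 1/j\leq|\tau_i|\leq j,
\]
and on which the velocity of each $\gamma_{w_i}$ between $0$ and $\tau_i$ stays in the $j$-th set of a fixed compact exhaustion of $T\mcm$. These sets are compact and exhaust $\mcp_m(g)$. If $g_l\to g$ in $C^\infty_{\mathrm{loc}}$, then any sequence of points of $\mcp_{m,j}(g_l)$ has a subsequence converging to a point of $\mcp_{m,j}(g)$. Therefore the set $\mcg_{m,j}$ of metrics for which $\mcj_m$ is transversal at all its zeros in $\mcp_{m,j}(g)$ is open.

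To see that $\mcg_{m,j}$ is dense, fix $g$. For a finite dimensional space $E$ of compactly supported symmetric tensors, regard $\mcj_m$ as a section over the manifold $\bigcup_e\{e\}\times\mcp_m(g+e)$, where $e\in E$ is small. By Step 1 and compactness, we can choose $E$ so that this section is transversal at its zeros in $\{0\}\times\mcp_{m,j}(g)$. It is then transversal on an open set which contains its zeros in $\{e\}\times\mcp_{m,j}(g+e)$ for all small $e$. Sard's theorem gives $g+e\in\mcg_{m,j}$ for almost every small $e$. The intersection of all the $\mcg_{m,j}$ is the required residual set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
Let $g$ be as in Proposition \ref{prop-trans}.

(1) Rescaling $\zeta$ or the affine parameter does not affect transversality. So by Lemma \ref{lm-R} and the case $m=1$, every point of $\mcr$ with $\tau\neq\tau'$ and $\zeta$ space-like is non-degenerate. Hence this part of $\mcr$ is immersed as a Lagrangian, with image $\La_c\setminus\La_0$. The preimage of a point of this set is discrete, and it is compact because $F$ is proper. It is therefore finite. The assertion follows from \eqref{eq-nondeg} and a partition of unity.

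(2) We may assume that $|\zeta|=1$. Let $\mathcal B\subseteq\mcs_\zeta$ be the set of $w$ such that $[J_\zeta(\tau)]=0$ along $\gamma_w$ for some $\tau\neq0$. It is $\sigma$-compact. We claim that it has measure zero.

For every $m$, the zero set of $\mcj_m$ is a manifold of dimension $2n+1$. Trivialize the bundle with fibers $\mcs_\zeta$ near $(z,\zeta)$. The map which sends a tuple to $(w_1,\dots,w_m)$ is then a smooth map from an open subset of this zero set to $\mcs_\zeta^m$. Its range contains every element of $\mathcal B^m$ with pairwise non-proportional entries. Since $n\geq3$, the remaining elements form a null set, and we can choose $m$ with $m(n-2)>2n+1$. Then the range is a null set as well. So $\mathcal B^m$ has measure zero, and the claim follows from Fubini's theorem.

Choose a light ray $\gamma_0$ through $z$ whose direction is not in $\mathcal B$ and is annihilated by $\zeta$. Following the idea of \cite{StUh0}, we keep only nearby rays. Let $\psi\geq0$ be supported near $\gamma_0$, with $\psi(\gamma_0)>0$. Let $0\leq\phi\leq1$ be a function on $\mcy$ which equals one near $\{\tau=\tau'\}$ and is supported in a small neighborhood of this set. Write $L^t\psi L=N_0+N_1$, where the two kernels are $F_*(\phi\psi)$ and $F_*((1-\phi)\psi)$.

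Suppose that $\supp\psi$ is small enough. Then no point of $\mcr$ over $\supp((1-\phi)\psi)$ has its first covector near $(z,\zeta)$ and its second base point in $\mck$. Otherwise, by the properness of $F$, we could pass to a limit and obtain $[J_\zeta(\tau)]=0$ along $\gamma_0$ at a point other than $z$. Thus $(z,\zeta)\notin\WF(N_1f)$ whenever $\supp f\subseteq\mck$.

By Proposition \ref{prop-blowdown} with $k=n-1$, the operator $N_0$ is a pseudo-differential operator of order $-1$ microlocally near $(z,\zeta)$. By \eqref{eq-conormal} and $\psi(\gamma_0)>0$, its principal symbol is positive there. A microlocal left parametrix $B$ of $N_0$ at $(z,\zeta)$ has the required property.
\end{proof}

At a regular point of multiplicity $k\geq2$, the set $\mcr$ has dimension $d+k-1>d$. So for the metrics of Proposition \ref{prop-trans}, every conjugate pair of multiplicity at least two is singular. Theorem \ref{thm-generic}(1) applies to these pairs, although they are excluded by the regularity hypothesis of \cite{HoUh,Chi}.

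\end{document}
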